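\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\jdt}{jdt}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\def\la{\lambda}
\def\La{\Lambda}
\def\ka{\kappa}
\def\Q{{\mathbb Q}}
\def\cO{{\mathcal O}}
\def\ssm{\smallsetminus}
\def\noin{\noindent}
\newcommand{\gen}[1]{\langle #1 \rangle}

\begin{document}

\title[The minuscule $K$-theoretic Littlewood-Richardson rule]
{A short proof of the Littlewood-Richardson rule for the $K$-theory of
  minuscule varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of Buch and Samuel's Littlewood-Richardson
  rule for the $K$-theory of minuscule varieties.  Unique
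  rectification to minimal increasing tableaux is proved by one
  argument for all types, which follows subsets of a tableau through
  jeu de taquin slides.  The rule is then deduced from the Chevalley
  formula and Brion's positivity theorem.  The proof needs no
  $K$-Knuth equivalence, no $K$-theoretic Pieri formulas, no
  equivariant calculations, and no computer.
\end{abstract}

\subjclass[2020]{Primary 14N15; Secondary 05E14, 19E08, 14M15}

\maketitle

\section{Introduction}

This paper gives a new proof of the Littlewood-Richardson rule of Buch
and Samuel \cite{BS} for the $K$-theory of a minuscule variety $X$.
Thus $X$ is a Grassmannian of type A, a maximal orthogonal
Grassmannian, a quadric of even dimension, the Cayley plane, or the
Freudenthal variety.

The Schubert varieties $X_\la \subset X$ are indexed by the lower
order ideals $\la$, or {\em straight shapes}, of a graded poset $\La$.
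The classes $\cO_\la = [\cO_{X_\la}]$ are a basis of $K(X)$, and the
problem is to find the integers $c^\nu_{\la,\mu}$ for which
\[
\cO_\la \cdot \cO_\mu = \sum_\nu (-1)^{|\nu|-|\la|-|\mu|}\,
c^\nu_{\la,\mu}\, \cO_\nu \,.
\]
The answer uses the $K$-theoretic jeu de taquin of Thomas and Yong
\cite{TYk} and the {\em minimal increasing tableau\/} $M_\mu$, in
which each box of $\mu$ is filled with its height.

\begin{thm}[Buch and Samuel]\label{thm:main}
  Let $X$ be a minuscule variety and let $\la$, $\mu$, $\nu$ be
  straight shapes.\smallskip

  \noin{\rm(a)} If $M_\mu$ is a rectification of an increasing
  tableau, then it is the only one.\smallskip

  \noin{\rm(b)} Exactly $c^\nu_{\la,\mu}$ increasing tableaux of shape
  $\nu/\la$ rectify to $M_\mu$.
\end{thm}

The first rule in type A is due to Buch \cite{Buch}.  Thomas and Yong
conjectured a rule for all minuscule varieties, with a superstandard
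tableau in place of $M_\mu$, and proved it in type A \cite{TYk}.  It
holds for orthogonal Grassmannians by \cite{BR,CTY}.  Buch and Samuel
found that it fails in type $E_7$ and replaced it by
Theorem~\ref{thm:main}.  In the classical types their proof develops
$K$-Knuth equivalence and a weak variant of it, and then appeals to
the Pieri formulas of \cite{Lenart,BR}.  In the exceptional types they
check (a) by computer, and (b) rests on products computed in
equivariant $K$-theory.  We know of no other proof that covers these
types.  Ilango, Pechenik, and Zlatin \cite{IPZ} have built on (a) to
obtain unique rectification for further posets.

Our proof of (a) works directly in $\La$.  We show that any subset of
a tableau, which we call a {\em pattern}, can be carried along a
slide.  Patterns do the work that subwords of a reading word do in
type A.  An induction reduces (a) to telling apart the two chains that
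end at the first branch point of $\La$.  This is done with a
two-valued invariant, the {\em color}, which generalizes the descents
and peaks of ordinary and shifted tableaux (see \cite{Haiman}).  Its
definition adapts the passage between iterated lattices of order
ideals that Moshkovitz and Shapira used in Ramsey theory \cite{MS}.

For (b) we follow \cite{TYk,BS} in comparing $K(X)$ with a ring
defined by counting tableaux.  We examine the first place where the
two products differ.  Duality forces the difference to have a negative
coefficient, and by Brion's theorem that $c^\nu_{\la,\mu} \geq 0$
\cite{Brion}, this coefficient must come from a tableau.  Restriction
to Levi subgroups, a form of the cominuscule recursions of
\cite{TYc}, shows that the shape of this tableau involves all simple
roots with at most one exception.  A brief inspection of each type
then gives a contradiction.  The reduction to generators of the
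cohomology ring is as in \cite{CP,BS}.  Positivity was used in a
different way to determine a Schubert ring by Buch and Wang \cite{BW}.
Unlike \cite{BS}, we take Brion's theorem as an input.  We use no
result of \cite{BS}, and we do not reprove its supplementary results
on Hecke permutations and greedy rectification.

Section~\ref{sec:schubert} lists the facts that we quote.
Section~\ref{sec:jdt} recalls jeu de taquin and states two
combinatorial results, from which Section~\ref{sec:ktheory} deduces
the rule.  Section~\ref{sec:patterns} introduces patterns and colors,
and Section~\ref{sec:minimal} uses them to prove the two results.  The
last two sections depend only on \S\ref{sec:posets} and
\S\ref{sec:slides}.


\section{Schubert varieties in minuscule spaces}\label{sec:schubert}

\subsection{Minuscule posets}\label{sec:posets}

The facts in this subsection can be found in
\cite{Proctor,Stembridge}.  We may write $X = G/P$, where $G$ is
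simple and simply laced and $P$ is given by a simple root $\gamma$
with minuscule fundamental weight $\omega$.  The elements of $\La$ are
called {\em boxes}.  Each box is labeled by a simple root, and all
simple roots occur.  The minimal box has label $\gamma$ and height
$1$.  Let $\omega_\la$ be $\omega$ minus the sum of the labels in
$\la$.  Then $\la \mapsto \omega_\la$ is an anti-isomorphism from the
poset of straight shapes to the Weyl group orbit of $\omega$.  A {\em
  skew shape\/} is a difference $\nu/\la = \nu \ssm \la$ of straight
shapes $\la \subset \nu$.  The poset $\La$ is self-dual, and
Poincar\'e duality is given by an inclusion-reversing involution $\la
\mapsto \la^\vee$.

Let $\La_0$ be the disjoint union of a {\em first chain\/} with $p$
elements and a {\em second chain\/} with $q$ elements, and let
$\La_{j+1}$ be the lattice of lower order ideals in $\La_j$.
Proctor's classification says that $\La = \La_t$, with the following
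parameters.
\[
\begin{array}{c|c|c|c|c|c}
  X & \Gr(p+1,p+q+2) & \OG(q+3,2q+6) & Q^{2t+2} & E_6/P_6 & E_7/P_7
  \\ \hline
  p,q,t & p,q,1 & 1,q,2 & 1,1,t & 1,2,3 & 1,2,4
\end{array}
\]
For $\Gr(p+1,p+q+2)$ the poset is a rectangle.  The box $[r,c]$ in row
$r$ and column $c$ is the ideal with $r-1$ elements in the first chain
and $c-1$ in the second.  Two boxes have the same label exactly when
they are on the same diagonal.  For orthogonal Grassmannians, where we
may assume $q \geq 2$, the poset is a shifted staircase.  The box
$[r,c]$, $r \leq c$, is the ideal with rows of lengths $c-1$ and $r-1$
in the two-row rectangle $\La_1$.  Two labels alternate along the main
diagonal and occur nowhere else.  The exceptional posets are given in
Table~\ref{tab:exc}.

\begin{table}[ht]
\caption{The labels of the boxes of each height.  The box of label $i$
  and height $r$ is denoted $i_r$.  It is covered by $j_{r+1}$ when
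  $\{i,j\}$ is one of the Dynkin edges $13$, $34$, $24$, $45$, $56$,
  $67$.}
\label{tab:exc}
\centering
$\begin{array}{c|ccccccccccccccccc}
  r &1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17\\ \hline
  E_6 &6&5&4&2&4&5&6&5&4&3&1\\
      & & & &3&1&3&4&2\\ \hline
  E_7 &7&6&5&4&2&4&5&6&7&6&5&4&2&4&5&6&7\\
      & & & & &3&1&3&4&5&4&3&1&3\\
      & & & & & & & & &2
\end{array}$
\end{table}

In every case, $\La_j$ has no three pairwise incomparable elements for
$j < t$.  This has two consequences.\smallskip

\noin(P1) A box has at most two upper covers and at most two lower
covers.  If $y$ has two lower covers $w$ and $w'$, then these cover $v
= w \cap w'$, and the interval from $v$ to $y$ is $\{v,w,w',y\}$.  We
call it a {\em diamond}, with top $y$, bottom $v$, and sides $w,w'$.
\smallskip

\noin(P2) If $x,y \in \La_j$ with $1 \leq j \leq t$, and $y \ssm x$ is
not a chain, then $x \subset y$.  Indeed, an element of $x \ssm y$
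would be incomparable to all elements of $y \ssm x$.\smallskip

We write $\gen{x}$ for the lower order ideal generated by an element
$x$.  If $p,q \geq 1$, then there are exactly two straight shapes of
size $t+1$.  Both are chains, and we call them the {\em fork shapes}.

\subsection{The Grothendieck ring}

Each weight $\omega_\la$ determines a torus fixed point of $X$.  The
closures of its orbits under two opposite Borel subgroups are the
Schubert varieties $X_\la$, of codimension $|\la|$, and $\Omega_\la$,
of dimension $|\la|$.  Set $G_\la = (-1)^{|\la|} \cO_\la$, so that
$G_\la \cdot G_\mu = \sum_\nu c^\nu_{\la,\mu} G_\nu$, and let $\chi$
be the sheaf Euler characteristic.  We quote three facts.\smallskip

\noin(K1) The Richardson variety $X_{\nu/\la} = X_\la \cap \Omega_\nu$
is empty unless $\la \subset \nu$.  In that case it is irreducible of
dimension $|\nu/\la|$, and $\chi(\cO_{X_{\nu/\la}}) = 1$.  We always
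have $[\cO_{X_{\nu/\la}}] = \cO_\la \cdot [\cO_{\Omega_\nu}]$.  See
\cite{Brion,BrionLec}.\smallskip

\noin(K2) We have $c^\nu_{\la,\mu} \geq 0$, with equality unless $\la
\subset \nu$ and $|\nu| \geq |\la|+|\mu|$.  The constants with $|\nu|
= |\la|+|\mu|$ are those of the cohomology ring.  See
\cite{Brion,BrionLec}.\smallskip

\noin(K3) The Chevalley formula: $G_{(1)} \cdot G_\la = \sum G_\nu$,
where the sum is over all $\nu \supset \la$ for which $\nu/\la$ is a
non-empty antichain.  This is the minuscule case of \cite{LP}.  A
type-uniform geometric proof is given in \cite{BCMP}.


\section{Increasing tableaux and jeu de taquin}\label{sec:jdt}

\subsection{Slides}\label{sec:slides}

An {\em increasing tableau}, or simply a {\em tableau}, is a strictly
increasing map $T$ from a skew shape to the integers.  Its {\em
  levels\/} are the antichains $A_k = T^{-1}(k)$.

Let $(C,A)$ be a pair of antichains of the form $C = \ka'/\ka$ and $A
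= \ka''/\ka'$.  Call a box of $C \cup A$ {\em isolated\/} if it is
comparable to no other box of $C \cup A$.  Let $A'$ consist of the
isolated boxes of $A$ and the non-isolated boxes of $C$, and let $C' =
(C \cup A) \ssm A'$.  The {\em swap\/} $(C,A) \mapsto (A',C')$ is an
involution on the set of such pairs.

Let $T$ have shape $\nu/\la$ and let $C$ be a set of maximal boxes of
$\la$.  Put $C_k = C$ when $k$ is smaller than all entries of $T$, and
perform the swaps $(C_{k-1},A_k) \mapsto (A'_k,C_k)$ in increasing
order of $k$.  The tableau $T'$ with levels $A'_k$ is the {\em forward
  slide\/} of $T$ into $C$ \cite{TYk}.  The state after step $k$ is
the strictly increasing filling $T_k$ of a skew shape which has entry
$i$ on $A'_i$ for $i \leq k$, entry $k+\frac12$ on $C_k$, and entry
$i$ on $A_i$ for $i > k$.  The passage from $T'$ to $T$ is a {\em
  reverse slide}.  It becomes a forward slide if we reverse the order
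of $\La$ and negate all entries.  We write $\sim$ for the equivalence
relation generated by slides.  Equivalent tableaux have the same set
of entries.

\subsection{Rectifications}

A {\em rectification\/} of $T$ is a tableau of straight shape reached
from $T$ by forward slides.  Every tableau has one.  The next two
results are proved in Section~\ref{sec:minimal}.

\begin{thm}\label{thm:urt}
  No tableau of straight shape other than $M_\mu$ is equivalent to
  $M_\mu$.
\end{thm}

\begin{prop}\label{prop:shapes}
  Let $(b)$ denote the shape with one row of length $b$.\smallskip

  \noin{\rm(a)} For a Grassmannian of type A, a tableau equivalent to
  $M_{(b)}$ has at most one box in each column.\smallskip

  \noin{\rm(b)} For a maximal orthogonal Grassmannian, a tableau
  equivalent to $M_{(b)}$ has at most one box on the main diagonal.
  \smallskip

  \noin{\rm(c)} Let $p,q \geq 1$ and let $Z$ be a chain of $t+1$
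  boxes.  There is a fork shape $\mu$ such that $Z$ is not contained
  in the shape of any tableau equivalent to $M_\mu$.
\end{prop}

Theorem~\ref{thm:urt} implies Theorem~\ref{thm:main}(a).  It also
shows that $T$ rectifies to $M_\mu$ if and only if $T \sim M_\mu$.
Let $n^\nu_{\la,\mu}$ be the number of such tableaux of shape
$\nu/\la$, taken to be zero if $\la \not\subset \nu$.

\subsection{$K$-infusion and the combinatorial ring}

We recall a construction from \cite{TYk,BS}, with proofs.  Let $S$ and
$T$ be tableaux of shapes $\ka/\la$ and $\nu/\ka$.  List the levels of
$S$ followed by those of $T$, and use swaps to move every level of $T$
past every level of $S$.  This produces a pair $(T',S')$ filling
$\nu/\la$, and we set $\jdt_S(T) = T'$.  Since swaps of disjoint pairs
commute, the process can be organized as a sequence of forward slides
of $T$, or as a sequence of reverse slides of $S$.  Hence $T' \sim T$
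and $S' \sim S$.  Since each swap is an involution, so is the {\em
  $K$-infusion\/} map $(S,T) \mapsto (T',S')$.

\begin{prop}\label{prop:ring}
  {\rm(a)} The product $G_\mu * G_\la = \sum_\nu n^\nu_{\la,\mu}
  G_\nu$ is commutative and associative, has unit $G_\emptyset$, and
  satisfies {\rm(K3)}.\smallskip

  \noin{\rm(b)} If $U$ is any tableau of straight shape $\ka$, then
  exactly $n^\nu_{\la,\ka}$ tableaux $T$ of shape $\nu/\la$ satisfy
  $\jdt_{M_\la}(T) = U$.
\end{prop}
\begin{proof}
  Let $F_\mu$ be the linear operator $G_\la \mapsto G_\mu * G_\la$.
  These operators commute by $K$-infusion, and $F_\mu G_\emptyset =
  G_\mu$ by Theorem~\ref{thm:urt}.  So $G_\mu * G_\la = F_\mu F_\la
  G_\emptyset$ and $G_\ka * (G_\mu * G_\la) = F_\ka F_\mu F_\la
  G_\emptyset$ are symmetric in their indices, which gives
  commutativity and associativity.  The tableaux equivalent to
  $M_{(1)}$ are the non-empty antichains filled with $1$.  This proves
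  (a).  The tableaux in (b) correspond under $K$-infusion to the
  tableaux of shape $\nu/\ka$ equivalent to $M_\la$, so their number
  is $n^\nu_{\ka,\la} = n^\nu_{\la,\ka}$.
\end{proof}


\section{$K$-theory of minuscule varieties}\label{sec:ktheory}

Set $d^\nu_{\la,\mu} = c^\nu_{\la,\mu} - n^\nu_{\la,\mu}$.  We must
show that these integers vanish.  By induction we assume this for all
minuscule varieties of smaller dimension than $X$.

\subsection{Duality}

\begin{lemma}\label{lem:dual}
  We have $d^\nu_{\la,\mu} = 0$ if $|\nu| < |\la|+|\mu|$ or if $\nu =
  \La$.
\end{lemma}
\begin{proof}
  Let $f_m(\theta)$ be the number of tableaux of shape $\theta$ with
  entries in $[1,m]$.  This is a polynomial in $m$ of degree
  $|\theta|$.  By (K3) we have $(1+G_{(1)})^m G_\la = \sum_\nu
  f_m(\nu/\la)\, G_\nu$ for both products.  Comparing with the case
  $\la = \emptyset$ gives
  \[
  f_m(\nu/\la) = \sum_\mu c^\nu_{\la,\mu}\, f_m(\mu)
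  = \sum_\mu n^\nu_{\la,\mu}\, f_m(\mu) \,.
  \]
  All terms are non-negative, so the first claim follows by comparing
  degrees.

  Now take $\nu = \La$ and sum over $\la$.  Since $\La$ is self-dual,
  the left side becomes $\sum_\mu f_m(\mu)$.  For each $\mu$ we have
  $c^\La_{\mu^\vee,\mu} = 1$ by Poincar\'e duality, and
  $n^\La_{\mu^\dagger,\mu} \geq 1$ for some shape $\mu^\dagger$, found
  by applying reverse slides to $M_\mu$.  These terms exhaust the sum.
  Therefore $c^\La_{\la,\mu}$ is $1$ for $\la = \mu^\vee$ and $0$
  otherwise, and $n^\La_{\la,\mu}$ is $1$ for $\la = \mu^\dagger$ and
  $0$ otherwise.  It remains to show that $\mu^\dagger = \mu^\vee$.

  The map $\mu \mapsto \mu^\dagger$ is an involution because $*$ is
  commutative.  The coefficient of $G_\La$ in $G_{(1)} * G_\la *
  G_\mu$ shows that $\mu^\dagger$ is obtained from $\la$ by adding an
  antichain if and only if $\la^\dagger$ is so obtained from $\mu$.
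  Hence the involution reverses inclusions, and $\mu \mapsto
  (\mu^\dagger)^\vee$ is an automorphism of $\La_{t+1}$.  By
  Birkhoff's representation theorem it comes from an automorphism of
  $\La_0$.  If it is not the identity, then $p = q \geq 1$ and it
  interchanges the two fork shapes.

  Suppose that $\La$ is a square.  Then $\La/(2)^\dagger$ is a
  horizontal domino by Proposition~\ref{prop:shapes}(a), so
  $(2)^\dagger = (2)^\vee$.  Suppose that $X = Q^{2m}$ and $\mu$ is a
  fork shape.  Under reverse slides of $M_\mu$, the entries
  $m,m-1,\dots,1$ occupy the two middle boxes alternately, so
  $\mu^\dagger = \mu$ exactly when $m$ is even.  This is also the
  condition for a maximal linear subspace of $Q^{2m}$ to have
  self-intersection $1$, that is, for $\mu^\vee = \mu$.  In neither
  case are the fork shapes interchanged.
\end{proof}

\subsection{Levi subgroups}

\begin{lemma}\label{lem:levi}
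  Let $\la \subset \nu$.  Assume that the label $\beta$ does not occur
  in $\nu/\la$ and that some maximal box of $\la$ has a label other
  than $\beta$.  Then there is a straight shape $\la_0 \subsetneq \la$
  such that $d^\nu_{\la,\mu}$ is a linear combination of the integers
  $d^\ka_{\la_0,\mu}$ with $|\ka/\la_0| \leq |\nu/\la|$.
\end{lemma}
\begin{proof}
  Set $\xi_{\nu/\la} = \sum (-1)^{|\nu'/\la|} [\cO_{X_{\nu'/\la}}]$,
  summed over all $\la \subset \nu' \subset \nu$ for which $\nu/\nu'$
  is an antichain.  By (K1) this class equals $G_\la \cdot
  \xi_{\nu/\emptyset}$, and its Euler characteristic is $1$ if $\la =
  \nu$ and $0$ otherwise.  So the classes $\xi_{\nu/\emptyset}$ form
  the basis dual to $\{G_\nu\}$, and
  \begin{equation}\label{eqn:xi}
    c^\nu_{\la,\mu} = \chi(G_\mu \cdot \xi_{\nu/\la}) \,, \qquad
    \xi_{\nu/\la} = \sum_\mu c^\nu_{\la,\mu}\, \xi_{\mu/\emptyset} \,.
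  \end{equation}

  Let $L \subset G$ be the Levi subgroup given by the simple roots
  other than $\beta$.  The orbit of $\omega_\la$ under its Weyl group
  is the set of weights of a minuscule representation of $L$.  Let
  $\omega_{\la_0}$ and $\omega_{\nu_0}$ be the highest and lowest of
  these weights.  Then the orbit consists of all $\omega_\ka$ with
  $\la_0 \subset \ka \subset \nu_0$, and our assumptions give $\la_0
  \subsetneq \la \subset \nu \subset \nu_0$.  The $L$-orbit $Y \subset
  X$ through the corresponding fixed points is a product of minuscule
  varieties of smaller dimension, whose posets are the connected
  components of $\nu_0/\la_0$.  For $\la_0 \subset \ka \subset \ka'
  \subset \nu_0$, the Richardson variety of $Y$ given by $\ka$ and
  $\ka'$ lies in $X_{\ka'/\ka}$ and has the same dimension, so the two
  are equal.

  Apply (\ref{eqn:xi}) to each factor of $Y$ and push forward to $X$.
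  We get $\xi_{\nu/\la} = \sum_\ka m_\ka\, \xi_{\ka/\la_0}$, where
  $m_\ka$ is the product, over the factors, of the structure constants
  for the parts of $\la$, $\ka$, $\nu$ in the corresponding component.
  Here $m_\ka = 0$ unless $|\ka/\la_0| \leq |\nu/\la|$.  Pairing with
  $G_\mu$ gives $c^\nu_{\la,\mu} = \sum_\ka m_\ka\,
  c^\ka_{\la_0,\mu}$.

  Next, rectify each tableau of shape $\nu/\la$ within each component
  of $\nu_0/\la_0$, as in Proposition~\ref{prop:ring}(b).  The slides
  used are also slides in $\La$.  By that proposition and the
  induction hypothesis, each tableau of shape $\ka/\la_0$ is obtained
  $m_\ka$ times.  Hence $n^\nu_{\la,\mu} = \sum_\ka m_\ka\,
  n^\ka_{\la_0,\mu}$, and the lemma follows by subtraction.
\end{proof}

\subsection{Comparison of the products}

Suppose that some $d^\nu_{\la,\mu}$ is non-zero, and let $(e,b,a)$ be
the lexicographically smallest value of $(|\nu|-|\la|-|\mu|,\, |\mu|,\,
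|\la|)$ for which this happens.  Both products are commutative and
satisfy (K3), so $2 \leq b \leq a$.

Let $H^r$ be the $\Q$-span of the classes $G_\la$ with $|\la| = r$.
Neither product lowers degrees.  Let $xy$ and $x \circ y$ denote the
degree-preserving components of $x \cdot y$ and $x * y$.  The first of
these makes $\bigoplus H^r$ the rational cohomology ring of $X$, and
for $h = G_{(1)}$ we have $h \circ y = hy$.  Let $\delta$ be the
component that raises degrees by $e$ of the symmetric bilinear map
$\Delta(x,y) = x \cdot y - x * y$.  Call a pair $(\la,\mu)$ {\em
  critical\/} if $|\la| = a$, $|\mu| = b$, and $\delta(G_\la,G_\mu)
\neq 0$.

\begin{lemma}\label{lem:critical}
  {\rm(a)} On $H^a \times H^b$, the map $\delta$ vanishes if the first
  argument is a multiple of $h$, or if the second is a product of two
  classes of positive degree.\smallskip

  \noin{\rm(b)} If $(\la,\mu)$ is critical, then $\delta(G_\la,G_\mu)$
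  involves at least two classes $G_\nu$, and $n^\nu_{\la,\mu} > 0$ for
  at least one of them.\smallskip

  \noin{\rm(c)} If $(\la,\mu)$ is critical, $G_\nu$ occurs in
  $\delta(G_\la,G_\mu)$, and the label $\beta$ is absent from
  $\nu/\la$, then every maximal box of $\la$ has label $\beta$.
\end{lemma}
\begin{proof}
  Associativity of both products gives
  \[
  \Delta(x \cdot y, z) + \Delta(x,y) * z
  = \Delta(x, y \cdot z) + x * \Delta(y,z) \,.
  \]
  Take the component that raises degrees by $e$.  If $x \in H^r$ with
  $r < b$, then $\delta(x,-) = 0$, and we obtain $\delta(xy,z) = x
  \circ \delta(y,z)$.  Part (a) now follows from the minimality of $b$
  and $a$.  We also obtain $h^k \delta(G_\la,G_\mu) = \delta(h^k
  G_\la,G_\mu)$.  For $k = |\La|-a-b-e$ this is zero by
  Lemma~\ref{lem:dual}, whereas $h^k G_\nu$ is a positive multiple of
  $G_\La$ whenever $|\nu| = a+b+e$.  Hence $\delta(G_\la,G_\mu)$ has
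  coefficients of both signs.  Since $c^\nu_{\la,\mu} \geq 0$, a
  negative coefficient requires $n^\nu_{\la,\mu} > 0$.  This proves
  (b).  Part (c) follows from Lemma~\ref{lem:levi} and the minimality
  of $(e,b,a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
  We derive a contradiction from parts (a), (b), (c) of
  Lemma~\ref{lem:critical}.

  Assume first that $X$ is a Grassmannian of type A or a maximal
  orthogonal Grassmannian.  The one-row classes generate the
  cohomology ring \cite{Fulton,HB}, so by (a) there is a critical pair
  $(\la,(b))$.  For any such pair, choose $\nu$ as in (b) and apply
  Proposition~\ref{prop:shapes}.  In type A we find that $[2,\la_1+1]
  \notin \nu$.  The label of $[1,\la_1]$ is then absent from
  $\nu/\la$, so $\la$ is a single row by (c).  In the orthogonal case
  one of the two diagonal labels is absent, so $\la$ is a shifted
  staircase by (c).  In both cases $\la$ is the only shape for which
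  $(\la,(b))$ is critical.  Removing a maximal box from $\la$ gives a
  shape $\ka$ with $\delta(hG_\ka,G_{(b)}) = \delta(G_\la,G_{(b)})
  \neq 0$, contrary to (a).

  Now let $X$ be a quadric or an exceptional variety.  By the Hard
  Lefschetz theorem, $H^r = hH^{r-1}$ unless $\dim H^r > \dim
  H^{r-1}$.  For $r \geq 1$, the dimension increases only at $r =
  t+1$, at $r = 8$ in type $E_6$, and at $r = 9$ in type $E_7$.  In
  the first case $hH^{r-1}$ is spanned by the sum of the two Schubert
  classes in $H^r$.  In the other cases $H^r$ has three Schubert
  classes $x,y,z$, and $hH^{r-1}$ is spanned by $x+y$ and $y+z$.  By
  (a), both $a$ and $b$ are among these degrees, and there is a class
  $g \neq 0$ such that
  \[
  \delta(G_\la,G_\mu) = \pm g \qquad
  \text{whenever $|\la| = a$ and $|\mu| = b$.}
  \]
  Let $N$ be the set of shapes $\nu$ for which $G_\nu$ occurs in $g$.

  Suppose that $a = t+1$, so that $b = t+1$.  Let $\la$ be a fork
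  shape.  By (c), each $\nu \in N$ contains the second box $z$ with
  label $\gamma$.  Thus $\nu/\la$ contains $Z = \gen{z} \ssm \la$,
  which is a chain of $t+1$ boxes.  Proposition~\ref{prop:shapes}(c)
  provides a fork shape $\mu$ with $n^\nu_{\la,\mu} = 0$ for all $\nu
  \in N$, contrary to (b).

  Suppose that $a = 8$ in type $E_6$.  The shape $\la = \gen{3_6}$ has
  size $8$ and contains $1_5$.  By (c), each $\nu \in N$ contains
  $1_{11}$.  So $N = \{\La\}$, contrary to (b).

  Suppose finally that $a = 9$ in type $E_7$.  Taking $\la =
  \gen{3_7}$, we see in the same way that each $\nu \in N$ contains
  $1_{12}$.  The shapes containing $1_{12}$ have distinct sizes,
  except for two of size $22$, each of which has a box of height $13$.
  By (b), $N$ consists of these two.  Now take $\la = \gen{6_8}$.  For
  $\nu \in N$, the shape $\nu/\la$ contains a chain of eight boxes
  starting at $1_6$.  Let $\mu$ be a fork shape if $b = 5$, and $\mu =
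  \gen{3_7}$ if $b = 9$.  Then $M_\mu$ has at most seven distinct
  entries, so $n^\nu_{\la,\mu} = 0$ for all $\nu \in N$, contrary to
  (b).
\end{proof}


\section{Patterns in increasing tableaux}\label{sec:patterns}

\subsection{Equivalence of patterns}

Fix a forward slide from $T$ to $T'$, with the notation of
\S\ref{sec:slides}.  An {\em arrow\/} $x \to x'$ is a pair of boxes
with $T(x) = T'(x')$ and $x' \leq x$.  By the definition of a swap,
either $x' = x$ or $x$ covers $x'$.  Every box of $T$ is the source of
an arrow, and every box of $T'$ is a target.

A diamond with top $y$ and bottom $v$ is {\em active\/} if $T(y) = k$
and $T'(v) = k-1$ for some $k$.  Since $T_{k-1}$ is increasing, both
sides then belong to $C_{k-1}$.  They are non-isolated in both
$C_{k-1} \cup A_k$ and $A'_{k-1} \cup C_{k-1}$, so they belong to
$A'_k$ and to $A_{k-1}$.  It follows from (P1) that the arrows out of
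$y$ are exactly the two {\em upper edges\/} of the diamond, and the
arrows into $v$ are exactly the two {\em lower edges}.  If the sides
are $w$ and $w'$, in either order, then $y \to w$ and $w' \to v$ are
called {\em opposite}.

\begin{defn}
  A set $R$ of arrows is {\em coherent\/} if the following holds for
  every active diamond: if $R$ contains both an upper edge and a lower
  edge, then it contains the opposite of each edge that it contains.

  A {\em pattern\/} is a tableau together with a subset of its boxes.
  Let $\approx$ be the smallest equivalence relation on patterns such
  that, for every coherent set of arrows of a slide from $T$ to $T'$,
  its set of sources in $T$ is equivalent to its set of targets in
  $T'$.
\end{defn}

\begin{example}
  The slide from $\left[\begin{smallmatrix} \bullet&1\\ 1&2
    \end{smallmatrix}\right]$ to $\left[\begin{smallmatrix} 1&2\\
      2&\bullet \end{smallmatrix}\right]$ has one active diamond.
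  Coherence forces the right column of the first tableau to go to the
  left column of the second, and not to its top row.
\end{example}

We regard a pattern as a partial filling of $\La$, and inclusions of
patterns refer to both boxes and entries.  Equivalent patterns have
the same set of entries.  The set of all arrows is coherent, so $T
\sim T'$ implies $T \approx T'$.  Both $\sim$ and $\approx$ are
preserved if a constant is added to all entries.  They are also
preserved if all entries up to some bound are erased from the tableaux
and their patterns, since the remaining swaps of a slide form a slide.

\begin{lemma}\label{lem:sub}
  If $E \approx E'$ and $F \subset E$, then $F \approx F'$ for some
  $F' \subset E'$.  If $F$ has distinct entries, then $F'$ and all
  patterns linking $F$ to $F'$ can be chosen with distinct entries.
\end{lemma}
\begin{proof}
  It suffices to treat a single slide.  The definitions are symmetric
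  under reversing the order, so we may assume that $E$ and $E'$ are
  the sources and targets of a coherent set $R$.  Go through the boxes
  $y$ of $F$ in increasing order of their entries, and select arrows
  out of $y$ as follows.  If $y$ is the top of an active diamond in
  which a lower edge has been selected, then select the opposites of
  its selected lower edges.  These belong to $R$, because $R$ is
  coherent and contains an arrow out of $y$.  Otherwise select any one
  arrow of $R$ out of $y$.  The selected arrows form a coherent subset
  of $R$ with sources $F$.  If $F$ has distinct entries, then just one
  arrow is selected for each entry.
\end{proof}

\subsection{Strands and colors}

Let $0 \leq j \leq t$.  A {\em strand\/} in $\La_j$ is a sequence $x =
(x_1,\dots,x_r)$ such that $x_{i+1} \not\leq x_i$ for all $i$.  If $j
\geq 1$, then a {\em derivative\/} of $x$ is a sequence $u =
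(u_1,\dots,u_{r-1})$ with $u_i \in x_{i+1} \ssm x_i$.  It is a strand
in $\La_{j-1}$, since the ideal $x_{i+1}$ contains $u_i$ but not
$u_{i+1}$.  A pair of indices $i < l$ is {\em long\/} if $x_l \ssm
x_i$ is not a chain and has at least $2(l-i)$ elements.  In this case
$x_i \subset x_l$ by (P2).  A strand without long pairs is {\em
  short}, and all strands in $\La_0$ are considered short.  Notice
that $x_{i+1} \ssm x_i$ is a chain unless the pair $(i,i+1)$ is long.

\begin{lemma}\label{lem:short}
  If every long pair of $x$ has the form $(i,i+1)$, then every
  derivative $u$ of $x$ is short.
\end{lemma}
\begin{proof}
  If $(i,l)$ is long for $u$, then the interval from $u_i$ to $u_l$ is
  not a chain and has at least $2(l-i)+2$ elements.  It lies in
  $x_{l+1} \ssm x_i$, so $(i,l+1)$ is long for $x$.
\end{proof}

Taking $j$ successive derivatives of a short strand of length $j+1$ in
$\La_j$ leaves a single element of $\La_0$.  The chain that contains
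it, first or second, is the {\em color\/} of the strand.

\begin{lemma}\label{lem:color}
  The color is independent of the choice of derivatives.  Two short
  strands of length $j+1$ in $\La_j$ have the same color if they
  differ in only one term and the two versions of this term are
  comparable.
\end{lemma}
\begin{proof}
  We use induction on $j$, the case $j = 0$ being clear.  All
  derivatives of a short strand $x$ are short.  Since the sets
  $x_{i+1} \ssm x_i$ are chains, any two derivatives are connected by
  changes of the stated kind.  This proves the first claim.  If two
  short strands differ only in the terms $x_i \subset x'_i$, then they
  have a common derivative, obtained by choosing $u_{i-1} \in x_i \ssm
  x_{i-1}$ and $u_i \in x_{i+1} \ssm x'_i$.
\end{proof}

A {\em strand of a pattern\/} is a sequence of its boxes whose entries
are consecutive increasing integers.  It is a short strand in $\La$,
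because $|x_l \ssm x_i| \leq l-i$ whenever $x_i \subset x_l$.

\begin{lemma}\label{lem:invariant}
  If $E \approx E'$ and $x$ is a strand of $E$ of length $t+1$, then
  $E'$ has a strand of length $t+1$ with the same color.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:sub} it suffices to compare two strands $x$ and
  $x'$ for which the arrows $x_k \to x'_k$ form a coherent set.  We
  may assume that $x_k$ has entry $k$.  Choose derivatives $u$ of $x$
  and $u'$ of $x'$.  For $1 \leq k \leq t$, the sequence $z =
  (x'_1,\dots,x'_k,x_{k+1},\dots,x_{t+1})$ has entries $1,\dots,t+1$
  in $T_k$, so it is a strand.  Two of its derivatives are
  \begin{equation}\label{eqn:hybrid}
    (u'_1,\dots,u'_{k-1},u_k,u_{k+1},\dots,u_t) \quad \text{and} \quad
    (u'_1,\dots,u'_{k-1},u'_k,u_{k+1},\dots,u_t) \,.
  \end{equation}
  The only non-integer entry of $T_k$ is $k+\frac12$.  So if $z_i
  \subset z_l$, then $|z_l \ssm z_i| \leq l-i+1$, with equality only
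  if $i \leq k < l$.  Hence only the pair $(k,k+1)$ can be long for
  $z$, and the strands (\ref{eqn:hybrid}) are short by
  Lemma~\ref{lem:short}.

  If this pair is not long, then $u_k$ and $u'_k$ lie in the chain
  $x_{k+1} \ssm x'_k$.  If it is long, then $x_{k+1}$ and $x'_k$ are
  the top and bottom of an active diamond.  By coherence, $x_k$ and
  $x'_{k+1}$ are its two different sides, so $u_k = u'_k$.  In both
  cases the strands (\ref{eqn:hybrid}) have the same color by
  Lemma~\ref{lem:color}.  Letting $k$ run from $1$ to $t$ shows that
  $u$ and $u'$ have the same color.
\end{proof}

\begin{lemma}\label{lem:fork}
  Let $y \neq z$ be elements of $\La_j$ with the same lower covers.
  Then $\gen{y}$ and $\gen{z}$ are chains of $j+1$ elements, and as
  strands they have different colors.
\end{lemma}
\begin{proof}
  For $j = 0$, the elements $y$ and $z$ are the minima of the two
  chains.  Let $j \geq 1$.  Since $y$ and $z$ are incomparable,
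  neither is the join of its lower covers.  So $y = \gen{u}$ and $z =
  \gen{v}$ for elements $u \neq v$ of $\La_{j-1}$ with $y \ssm \{u\} =
  z \ssm \{v\}$.  By induction, $\gen{u}$ and $\gen{v}$ are chains of
  $j$ elements with different colors.  Hence $\gen{y}$ and $\gen{z}$
  are chains of $j+1$ elements, and they are short strands with
  derivatives $\gen{u}$ and $\gen{v}$.
\end{proof}


\section{Minimal increasing tableaux}\label{sec:minimal}

\subsection{Unique rectification}

Let $U$ be a tableau of straight shape with smallest entry $1$.  Erase
the $1$, slide into the vacated box, and subtract $1$ from all
entries.  The result $U^-$ has straight shape and positive entries.

Suppose that $U$ contains $M_\mu$.  By induction on $k$, all boxes of
$\mu$ of height $k$ belong to the set $C_k$ of this slide.  Hence the
arrows out of $\mu$ are exactly the covering relations in $\mu$.  They
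form a coherent set, since a diamond whose top is in $\mu$ lies in
$\mu$.  This set carries $M_\mu$, with its $1$ erased, to the pattern
$M_{\mu^-}$ in $U^-$, where $\mu^-$ is the set of non-maximal boxes of
$\mu$.  In particular $(M_\mu)^- = M_{\mu^-}$.

\begin{prop}\label{prop:rigid}
  Let $E \approx E'$ be patterns in tableaux $U$ and $U'$ of straight
  shapes with positive entries, and let $z$ be a box.  If $E$ contains
  $M_{\gen{z}}$, then so does $E'$.
\end{prop}
\begin{proof}
  We use induction on the height $m$ of $z$.  The case $m = 1$ is
  clear, since only the minimal box can have entry $1$.  Let $m > 1$
  and let $K$ be $M_{\gen{z}}$ with the box $z$ removed.  This is the
  union of the tableaux $M_{\gen{w}}$ for $w < z$, so by induction the
  proposition holds with $K$ in place of $M_{\gen{z}}$.

  By Lemma~\ref{lem:sub} we may assume that $E = M_{\gen{z}}$.  Then
  $E'$ contains $K$ and a box $y$ with entry $m$.  By the same lemma,
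  $K \cup \{y\}$ is equivalent to a subpattern of $E$.  This
  subpattern contains $K$ and an entry $m$, so it is all of $E$.  We
  may therefore assume that $E' = K \cup \{y\}$, and we must show that
  $y = z$.

  Pass from $U$ and $U'$ to $U^-$ and $(U')^-$.  As noted above, $E$
  is carried to $K$.  By Lemma~\ref{lem:sub}, the slide of $U'$ has a
  coherent set $R$ whose sources are $E'$ with its $1$ erased.  The
  targets of $R$ form a pattern in $(U')^-$ that is equivalent to $K$
  and therefore contains $K$.  Let $w$ be any lower cover of $z$.
  Since $w$ has entry $m-1$ in $K$, the set $R$ contains the arrow $y
  \to w$.  As $y \neq w$, the box $y$ covers $w$.

  Suppose that $y$ also covers a box $w'$ that is not below $z$.  Then
  $v = w \cap w'$ has entry $m-2$ in $K$.  So the diamond
  $\{v,w,w',y\}$ is active, and $R$ contains an arrow into $v$.  Since
  $R$ contains $y \to w$, it contains the opposite edge $w' \to v$.
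  This is impossible, because $w'$ is not a box of $E'$.

  Thus $y$ and $z$ have the same lower covers, and $E' = M_{\gen{y}}$.
  Lemmas \ref{lem:invariant} and \ref{lem:fork} now show that $y = z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:urt}]
  We use induction on $|\mu|$ and may assume that $\mu \neq
  \emptyset$.  Let $U \sim M_\mu$ have straight shape $\ka$.  Then
  $U^- \sim M_{\mu^-}$, so $U^- = M_{\mu^-}$.  We also have $U \supset
  M_\mu$ by Proposition~\ref{prop:rigid}.  Suppose that $y \in \ka
  \ssm \mu$ has entry $k$, necessarily with $k \geq 2$.  An arrow out
  of $y$ ends at a box with entry $k-1$ in $U^-$, that is, at a box of
  $\mu$ of height $k-1$.  So $y$ has height at least $k$, and hence
  exactly $k$.  This shows that $U = M_\ka$.  Now
  Proposition~\ref{prop:rigid}, applied in the other direction, gives
  $\ka \subset \mu$.
\end{proof}

\subsection{Rows and fork shapes}

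\begin{proof}[Proof of Proposition~\ref{prop:shapes}]
  In (a) and (b), let $T \sim M_{(b)}$.  All strands of length $t+1$
  of $M_{(b)}$ have the second color, so by Lemma~\ref{lem:invariant}
  the same holds for $T$.  Since the entries of $T$ are $1,\dots,b$,
  every chain of boxes of $T$ lies on a strand of $T$.

  In case (a), a strand through two boxes in the same column has a
  step where the row number increases.  This step is a strand with the
  first color, a contradiction.

  In case (b), if $T$ has two diagonal boxes, then it contains
  $[r,r]$, $[r,r+1]$, and $[r+1,r+1]$ for some $r$.  Along a strand
  through these boxes, the column number increases at some step and
  the row number increases at a later step.  So some derivative has a
  term in the first row of $\La_1$ and a later term in the second row.
  It then has two consecutive terms of this kind, and these come from
  a strand of length three with the first color, again a
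  contradiction.

  In case (c), if the shape of a tableau equivalent to $M_\mu$
  contains $Z$, then $Z$ is a strand of this tableau and has the color
  of $\mu$ by Lemma~\ref{lem:invariant}.  By Lemma~\ref{lem:fork} this
  cannot happen for both fork shapes.
\end{proof}


\begin{thebibliography}{99}

\bibitem{Brion}
M.~Brion, \emph{Positivity in the Grothendieck group of complex flag
  varieties}, J. Algebra \textbf{258} (2002), 137--159.

\bibitem{BrionLec}
M.~Brion, \emph{Lectures on the geometry of flag varieties}, Topics in
  cohomological studies of algebraic varieties, Birkh\"auser, Basel,
  2005, pp.~33--85.

\bibitem{Buch}
A.~S. Buch, \emph{A Littlewood-Richardson rule for the $K$-theory of
  Grassmannians}, Acta Math. \textbf{189} (2002), 37--78.

\bibitem{BCMP}
A.~S. Buch, P.-E. Chaput, L.~C. Mihalcea, and N.~Perrin, \emph{A
  Chevalley formula for the equivariant quantum $K$-theory of
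  cominuscule varieties}, Algebr. Geom. \textbf{5} (2018), 568--595.

\bibitem{BR}
A.~S. Buch and V.~Ravikumar, \emph{Pieri rules for the $K$-theory of
  cominuscule Grassmannians}, J. Reine Angew. Math. \textbf{668}
  (2012), 109--132.

\bibitem{BS}
A.~S. Buch and M.~J. Samuel, \emph{$K$-theory of minuscule varieties},
  J. Reine Angew. Math. \textbf{719} (2016), 133--171,
  arXiv:1306.5419.

\bibitem{BW}
A.~S. Buch and C.~Wang, \emph{Positivity determines the quantum
  cohomology of Grassmannians}, arXiv:1905.05723.

\bibitem{CP}
P.-E. Chaput and N.~Perrin, \emph{Towards a Littlewood-Richardson rule
  for Kac-Moody homogeneous spaces}, J. Lie Theory \textbf{22} (2012),
  17--80.

\bibitem{CTY}
E.~Clifford, H.~Thomas, and A.~Yong, \emph{$K$-theoretic Schubert
  calculus for $\OG(n,2n+1)$ and jeu de taquin for shifted increasing
  tableaux}, J. Reine Angew. Math. \textbf{690} (2014), 51--63.

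\bibitem{Fulton}
W.~Fulton, \emph{Intersection theory}, second ed., Springer-Verlag,
  Berlin, 1998, \S14.7.

\bibitem{Haiman}
M.~D. Haiman, \emph{Dual equivalence with applications, including a
  conjecture of Proctor}, Discrete Math. \textbf{99} (1992), 79--113.

\bibitem{HB}
H.~Hiller and B.~Boe, \emph{Pieri formula for $SO_{2n+1}/U_n$ and
  $Sp_n/U_n$}, Adv. Math. \textbf{62} (1986), 49--67.

\bibitem{IPZ}
R.~Ilango, O.~Pechenik, and M.~Zlatin, \emph{Unique rectification in
  $d$-complete posets: towards the $K$-theory of Kac-Moody flag
  varieties}, Electron. J. Combin. \textbf{25} (2018), Paper 4.19.

\bibitem{Lenart}
C.~Lenart, \emph{Combinatorial aspects of the $K$-theory of
  Grassmannians}, Ann. Comb. \textbf{4} (2000), 67--82.

\bibitem{LP}
C.~Lenart and A.~Postnikov, \emph{Affine Weyl groups in $K$-theory and
  representation theory}, Int. Math. Res. Not. (2007), no.~12, Art. ID
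  rnm038.

\bibitem{MS}
G.~Moshkovitz and A.~Shapira, \emph{Ramsey theory, integer partitions
  and a new proof of the Erd\H{o}s-Szekeres theorem}, Adv. Math.
  \textbf{262} (2014), 1107--1129.

\bibitem{Proctor}
R.~A. Proctor, \emph{Bruhat lattices, plane partition generating
  functions, and minuscule representations}, European J. Combin.
  \textbf{5} (1984), 331--350.

\bibitem{Stembridge}
J.~R. Stembridge, \emph{On the fully commutative elements of Coxeter
  groups}, J. Algebraic Combin. \textbf{5} (1996), 353--385.

\bibitem{TYc}
H.~Thomas and A.~Yong, \emph{A combinatorial rule for (co)minuscule
  Schubert calculus}, Adv. Math. \textbf{222} (2009), 596--620.

\bibitem{TYk}
H.~Thomas and A.~Yong, \emph{A jeu de taquin theory for increasing
  tableaux, with applications to $K$-theoretic Schubert calculus},
  Algebra Number Theory \textbf{3} (2009), 121--148.

\end{thebibliography}

\end{document}
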